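\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Bs}{\mathbf B}
\newcommand{\NE}{\overline{\operatorname{NE}}}

\title[Counting minimal models of a log smooth threefold]
{A short proof of the Cascini--Lazi\'c bound on the number of minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascini and Lazi\'c which bounds the
number of log terminal models of certain log smooth threefold pairs. The bound
obtained is explicit, and does not involve the Picard numbers of the boundary
components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to show that the log terminal models of the
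threefold pairs studied by Cascini and Lazi\'c in \cite{CL14} can be counted
using one explicit arrangement of hyperplanes.

A klt pair of general type has finitely many log terminal models
\cite{BCHM10}, and it is natural to ask which invariants control their number.
Cascini and Lazi\'c gave a topological bound for a class of log smooth
threefold pairs. Later, Martinelli, Schreieder and Tasin \cite{MST20} gave a
bound in every dimension in terms of the volume and the coefficients of the
pair, and deduced a bound in terms of Betti numbers for smooth threefolds of
general type without boundary. The volume does not appear in the result of
\cite{CL14}, which we prove in the following form.

\begin{theorem}\label{t_main}
Let $X$ be a smooth projective threefold, let $S_1,\dots,S_p$ be distinct prime
divisors on $X$ whose sum has simple normal crossings, and let $\varepsilon>0$.
Assume that:
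\begin{enumerate}
\item[(a)] whenever $0\le a_1,\dots,a_p\le 1$, the stable base locus
$\Bs(K_X+\sum a_iS_i)$ contains none of $S_1,\dots,S_p$;
\item[(b)] the classes of $S_1,\dots,S_p$ span $N^1(X)_{\mathbb R}$.
\end{enumerate}
Suppose that the intersections $S_i\cap S_j$, for $i<j$, have at most $I$
irreducible components in total.

Then the terminal pairs $(X,\sum\delta_iS_i)$ with all
$\delta_i\in[\varepsilon,1-\varepsilon]$ have altogether at most $C$ log
terminal models, where $C$ depends only on $p$, $\varepsilon$ and $I$.
\end{theorem}

This contains \cite[Theorem 1.1]{CL14}. There $X$ is also assumed not to be
uniruled, $I$ also counts the triple points, and $C$ may depend on a bound for
$\rho(X)$ and all $\rho(S_i)$. The only substantial gain in the statement is
that the numbers $\rho(S_i)$ play no role. Theorem \ref{t_main} follows at once
from Theorem \ref{t_count} below, which gives an explicit constant. We also
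recover \cite[Corollary 1.2]{CL14}.

\begin{corollary}\label{c_top}
In Theorem \ref{t_main}, the number of log terminal models is bounded in terms
of $\varepsilon$ and the homeomorphism type of the pair of spaces
$(X,\bigcup S_i)$.
\end{corollary}

The proof in \cite{CL14} bounds the number of curves along which the $S_i$ meet
certain augmented base loci, by following sequences of flips and restricting
them to the $S_i$. It then counts valuations over these curves, compares
adjacent chambers of Shokurov's log geography, and deals with divisorial
contractions by a combinatorial lemma on unions of polytopes. None of these
steps is needed here.

Instead, we observe that at most $I$ exceptional divisors over $X$ have very
small discrepancy. This bounds the Cartier indices on all log terminal models
at once (Lemma \ref{l_index}). The Cone theorem then shows that, for a boundary
$B$ outside a fixed finite set of hyperplanes, $K_X+B$ becomes \emph{ample} on
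a log terminal model (Lemma \ref{l_ample}). As ample models are unique, there
are no more models than there are regions cut out by the hyperplanes. The
classical results which we use are stated in Section \ref{s_prelim}. They
include the normal form of terminal threefold singularities, which the
threefold argument of \cite{CL14} does not use directly.

Both ingredients have a history. Bounding the index of a terminal point by
counting divisors of small discrepancy is a method of Kawamata and Shokurov;
see \cite{Kaw93}, \cite[Corollary 3.4]{Sho96}, and \cite[\S2.3]{HLZ25} for a
recent use. For minimal models without boundary, the index was bounded in
terms of $\rho(X)$ in \cite{CZ14}. The combination of an index bound with
lengths of extremal rays underlies Shokurov's polytopes \cite{Sho96,Bir11}, and
it is how Cascini and Lazi\'c themselves treat surfaces \cite[\S3]{CL14}.
Hashizume \cite{Has26} applies it to all the models in the minimal model
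programs of a fixed pair, using the index bound of \cite{HQZ25}, with constants
which depend on that pair. The point of this note is that, in the situation of
Theorem \ref{t_main}, these methods give constants which depend only on $p$,
$\varepsilon$ and $I$, and that nothing else is required.

\section{Preliminary results}\label{s_prelim}

All varieties are defined over $\mathbb C$. We follow \cite{KM98} for
discrepancies $a(E,X,B)$ and for singularities of pairs, and we identify prime
divisors on birational models with their valuations.

\subsection{Divisors and models}\label{ss_models}
The stable base locus $\Bs(D)$ of an $\mathbb R$-divisor $D$ on $X$ is the
intersection of the supports of all effective $D'\sim_{\mathbb R}D$; it is $X$
if there is no such $D'$.

Let $f\colon X\dashrightarrow Y$ be a birational contraction of normal
$\mathbb Q$-factorial projective varieties. We write $D_Y=f_*D$. The map $f$
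contracts exactly $\rho(X)-\rho(Y)$ prime divisors, and $f_*$ induces a
surjection $N^1(X)_{\mathbb R}\to N^1(Y)_{\mathbb R}$. If $(X,B)$ is klt, then
$f$ is a \emph{log terminal model} of $(X,B)$ if $K_Y+B_Y$ is nef and
\begin{equation}\label{e_negative}
a(E,X,B)<a(E,Y,B_Y)\quad\text{for each prime divisor $E\subseteq X$ contracted
by $f$.}
\end{equation}
In that case, on a common resolution $\pi\colon W\to X$, $\sigma\colon W\to Y$,
the Negativity lemma \cite[Lemma 3.39]{KM98} gives
\begin{equation}\label{e_pullback}
\pi^*(K_X+B)=\sigma^*(K_Y+B_Y)+F,
\end{equation}
where $F\ge0$ is $\sigma$-exceptional and its support contains all the divisors
contracted by $f$. So this definition agrees with the one in \cite{CL14}.
Moreover, $a(E,X,B)\le a(E,Y,B_Y)$ for every $E$, and $(Y,B_Y)$ is klt. If
$0\le D\sim_{\mathbb R}K_X+B$, then \eqref{e_pullback} gives
$\pi^*D=\sigma^*D_Y+F$. Hence \emph{every divisor contracted by $f$ lies in
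$\Bs(K_X+B)$}.

When counting, we identify two models $f\colon X\dashrightarrow Y$ and
$f'\colon X\dashrightarrow Y'$ only if $f'\circ f^{-1}$ is an isomorphism.

\begin{theorem}\label{t_models}
Let $(X,B)$ be a $\mathbb Q$-factorial projective klt pair.
\begin{enumerate}
\item If $K_X+B$ is big, then $(X,B)$ has a log terminal model.
\item There is at most one log terminal model on which $K_Y+B_Y$ is ample.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.2]{BCHM10}, and is due to Shokurov \cite{Sho96} for
threefolds. Part (2) is the uniqueness of the ample model
\cite[Lemma 3.6.6]{BCHM10}.

We use the Cone theorem in the following standard form.

\begin{lemma}\label{l_length}
Let $Y$ be a $\mathbb Q$-factorial projective threefold, and let $R$ be an
extremal ray of $\NE(Y)$ which is $(K_Y+\Gamma_0)$-negative for some klt pair
$(Y,\Gamma_0)$.

Then $R$ is spanned by a curve $\xi$ such that $(K_Y+\Gamma)\cdot\xi\ge-6$ for
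every klt pair $(Y,\Gamma)$.
\end{lemma}

\begin{proof}
By approximation it suffices to consider rational boundaries. By the Cone
theorem with Kawamata's bound on lengths \cite{Kaw91},
\cite[Theorem 3.7]{KM98}, every $(K_Y+\Gamma)$-negative extremal ray is spanned
by a curve $\xi_\Gamma$ with $(K_Y+\Gamma)\cdot\xi_\Gamma\ge-6$. In particular
$R$ contains curves. Let $\xi$ be one of least degree with respect to a fixed
ample Cartier divisor. If $(K_Y+\Gamma)\cdot R<0$, then
$\xi\equiv\mu\xi_\Gamma$ with $0<\mu\le1$, and the inequality follows.
\end{proof}

\subsection{Terminal singularities}
The \emph{index} of a terminal threefold point $y\in Y$ is the least $r\ge1$
such that $rK_Y$ is Cartier at $y$.

\begin{theorem}\label{t_terminal}
Let $y\in Y$ be a terminal threefold point of index $r$.
\begin{enumerate}
\item If $D$ is a $\mathbb Q$-Cartier Weil divisor, then $rD$ is Cartier at $y$.
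\item If $r\ge5$, then $y\in Y$ is analytically isomorphic to the origin in
$$\{uv=g(z^r,t)\}/\boldsymbol\mu_r,$$
where $g\neq0$, $g(0,0)=0$, and $\boldsymbol\mu_r$ acts on $(u,v,z,t)$ with
weights $(c,-c,1,0)$ for some $c$ coprime to $r$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Corollary 5.2]{Kaw88}. Part (2) is contained in the
classification \cite{Mor85}, \cite[\S6]{Rei87}; cyclic quotient points are the
case $g=t$.

The next lemma goes back to Kawamata and Shokurov \cite{Kaw93,Sho96}. We include
the computation for completeness.

\begin{lemma}\label{l_kr}
Let $y\in Y$ be a terminal threefold point of index $r\ge5$.

Then for each $k=1,\dots,r-1$ there is a divisor $E$ with centre $y$ and
$a(E,Y,0)=k/r$.
\end{lemma}

\begin{proof}
Use the coordinates of Theorem \ref{t_terminal}(2). Give $z$ and $t$ the
weights $k/r$ and $1$. Then the weighted order $n$ of $g(z^r,t)$ is a positive
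integer. Let $\alpha\in(0,1)$ be the fractional part of $kc/r$, and blow up
with weights $(\alpha,n-\alpha,k/r,1)$. In the chart
$$u=u_1t^{\alpha},\qquad v=v_1t^{n-\alpha},\qquad z=z_1t^{k/r},$$
the strict transform of $Y$ is
$\{u_1v_1=t^{-n}g(z_1^rt^k,t)\}/\boldsymbol\mu_r$, where the action again has
weights $(c,-c,1,0)$. On the open set $u_1\ne0$ the action is free,
$u_1,z_1,t$ are local coordinates, and $E=\{t=0\}$ maps to $y$. The $r$-th
power of the form
$$\frac{du\wedge dz\wedge dt}{u}=t^{k/r}\,\frac{du_1\wedge dz_1\wedge dt}{u_1}$$
generates $\mathcal O_Y(rK_Y)$ at $y$, hence $a(E,Y,0)=k/r$.
\end{proof}

\section{Minimal models of threefolds}\label{s_threefolds}

Let $X$, $S=\sum_{i=1}^pS_i$ and $I$ be as in Theorem \ref{t_main}. A
\emph{double curve} is an irreducible component of some $S_i\cap S_j$ with
$i\ne j$. Up to and including Theorem \ref{t_count}, we fix
$0<\varepsilon\le1/4$. Let $V=\bigoplus\mathbb RS_i$, and let
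$\mathcal U=\mathcal U_\varepsilon\subseteq V$ be the open convex set of all
$B=\sum b_iS_i$ such that
$$\varepsilon<b_i<1-\varepsilon\ \text{ for all $i$},\qquad
b_i+b_j<1\ \text{ if $i\ne j$ and $S_i\cap S_j\ne\emptyset$}.$$
For $B\in\mathcal U$, the divisor $K_X+B$ is big. Indeed, by (b) there is an
ample $A\in V$ with $B-A\in\mathcal U$, and by (a) the divisor $K_X+B-A$ is
$\mathbb R$-linearly equivalent to an effective one.

\begin{lemma}\label{l_small}
Let $B\in\mathcal U$, and let $E$ be an exceptional divisor over $X$.

Then $a(E,X,B)>0$. Moreover, $a(E,X,B)>\varepsilon$ unless $E$ is the
exceptional divisor of the blow-up of a double curve.
\end{lemma}

\begin{proof}
Set $n_0=a(E,X,S)+1$ and $n_i=\mult_ES_i$ for $1\le i\le p$. These are
nonnegative integers, since $(X,S)$ is log smooth. Their sum is
$n=a(E,X,0)+1\ge2$, and
$$a(E,X,B)+1=n_0\cdot1+\sum_{i=1}^pn_i(1-b_i).$$
View the right hand side as a sum of $n$ terms, each greater than
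$\varepsilon$. If $n_0\ge1$, then the sum exceeds $1+\varepsilon$.

If $n_0=0$, then the centre of $E$ is a log canonical centre of $(X,S)$, hence
a double curve or a triple point of $S$. So two of the terms are $1-b_i$ and
$1-b_j$, where $i\neq j$ and $S_i\cap S_j\ne\emptyset$, and these add up to
more than $1$. Thus $a(E,X,B)>0$, and $a(E,X,B)>\varepsilon$ if $n\ge3$. If
$n=2$, then the centre is a double curve. Let $X'\to X$ be its blow-up, with
exceptional divisor $G$. Then $1=a(E,X,0)=a(E,X',0)+\mult_EG$ and
$\mult_EG\ge1$. As $X'$ is smooth, this forces $E=G$.
\end{proof}

Set
$$m=\big\lfloor(p+I)/\varepsilon\big\rfloor!\,.$$

\begin{lemma}\label{l_index}
Let $B\in\mathcal U$, and let $f\colon X\dashrightarrow Y$ be a log terminal
model of $(X,B)$.

Then $f$ contracts none of the $S_i$, and $mD$ is Cartier for every Weil
divisor $D$ on $Y$.
\end{lemma}

\begin{proof}
The divisors contracted by $f$ lie in $\Bs(K_X+B)$, so the first claim follows
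from (a). Let $E$ be an exceptional divisor over $Y$. Then
$$a(E,Y,0)\ge a(E,Y,B_Y)\ge a(E,X,B).$$
If $E$ is a divisor on $X$, then the last term is zero and the second
inequality is strict by \eqref{e_negative}. By (b), there are
$\rho(X)-\rho(Y)\le p-1$ such divisors. Lemma \ref{l_small} applies to all the
others. Hence $Y$ is terminal, and at most $p+I-1$ exceptional divisors over
$Y$ satisfy $a(E,Y,0)\le\varepsilon$.

By Lemma \ref{l_kr}, a point of index $r\ge5$ provides
$\lfloor\varepsilon r\rfloor$ such divisors, so $r\le(p+I)/\varepsilon$. This
inequality also holds if $r\le4$, because $\varepsilon\le1/4$. So the index of
each point of $Y$ divides $m$, and Theorem \ref{t_terminal}(1) applies.
\end{proof}

Let $\mathcal H$ be the set of all affine hyperplanes in $V$ of the form
$$\Big\{\sum x_iS_i\ \Big|\ c_0+\sum_{i=1}^pc_ix_i=0\Big\},$$
where $c_0,\dots,c_p$ are integers of absolute value at most $6m/\varepsilon$
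and $c_1,\dots,c_p$ are not all zero. It has at most
$$h=(12m/\varepsilon+1)^{p+1}$$
elements. Let $\mathcal U^\circ$ be the complement of these hyperplanes in
$\mathcal U$. It is open and dense in $\mathcal U$, and since $\mathcal U$ is
convex, it has at most $2^h$ connected components.

\begin{lemma}\label{l_ample}
If $B\in\mathcal U^\circ$, then $(X,B)$ has a log terminal model
$f\colon X\dashrightarrow Y$ such that $K_Y+B_Y$ is ample.
\end{lemma}

\begin{proof}
Choose $\lambda>1$ such that the segment $[B,\lambda B]$ lies in
$\mathcal U^\circ$. By Theorem \ref{t_models}(1), the pair $(X,\lambda B)$ has
a log terminal model $f\colon X\dashrightarrow Y$. A prime divisor $E$
contracted by $f$ is not one of the $S_i$ by Lemma \ref{l_index}, hence
$$a(E,Y,B_Y)\ge a(E,Y,\lambda B_Y)>a(E,X,\lambda B)=0=a(E,X,B).$$
Thus \eqref{e_negative} holds for $B$, and it remains to show that $K_Y+B_Y$ is
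ample.

Suppose that it is not. By Kleiman's criterion, $(K_Y+B_Y)\cdot R\le0$ for some
extremal ray $R$ of $\NE(Y)$. Since $(K_Y+\lambda B_Y)\cdot R\ge0$, we have
\begin{equation}\label{e_signs}
B_Y\cdot R\ge0,\qquad K_Y\cdot R\le0,\qquad (K_Y+\Theta_Y)\cdot R=0
\end{equation}
for some $\Theta=\sum\theta_iS_i\in[B,\lambda B]$. Write $T_i=f_*S_i$, and note
that $(Y,\Gamma)$ is klt whenever $0\le\Gamma\le\Theta_Y$.

The $T_i$ span $N^1(Y)_{\mathbb R}$, so they do not all vanish on $R$. As
$B_Y\cdot R\ge0$, there is $j$ with $T_j\cdot R>0$. Then $R$ is
$(K_Y+\Theta_Y-\theta_jT_j)$-negative, so it is spanned by a curve $\xi$ as in
Lemma \ref{l_length}. Apply that lemma with $\Gamma=0$, with
$\Gamma=\theta_iT_i$ and with $\Gamma=\Theta_Y-\theta_iT_i$. By
\eqref{e_signs}, we get respectively
$$-6\le K_Y\cdot\xi\le0,\qquad \theta_iT_i\cdot\xi\ge-6,\qquad
\theta_iT_i\cdot\xi\le6.$$
Since $\theta_i>\varepsilon$, the numbers $c_0=mK_Y\cdot\xi$ and
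$c_i=mT_i\cdot\xi$ have absolute value at most $6m/\varepsilon$. They are
integers by Lemma \ref{l_index}, and $c_j\ne0$. But
$c_0+\sum c_i\theta_i=0$ by \eqref{e_signs}, which contradicts
$\Theta\in\mathcal U^\circ$.
\end{proof}

\begin{theorem}\label{t_count}
The pairs $(X,B)$ with $B\in\mathcal U$ have altogether at most $2^h$ log
terminal models.
\end{theorem}

\begin{proof}
For each such model $f\colon X\dashrightarrow Y$, set
$$\mathcal A_f=\{B\in\mathcal U\mid \text{\eqref{e_negative} holds and
$K_Y+B_Y$ is ample}\}.$$
This set is open. It is also nonempty: if $f$ is a log terminal model of
$(X,B)$ with $B\in\mathcal U$, then by (b) we can choose $A\in V$ with $A_Y$
ample, and $B+\eta A\in\mathcal A_f$ for $0<\eta\ll1$.

The sets $\mathcal A_f$ are pairwise disjoint by Theorem \ref{t_models}(2), and
they cover $\mathcal U^\circ$ by Lemma \ref{l_ample}. So a connected component
of $\mathcal U^\circ$ which meets $\mathcal A_f$ is contained in it. Since
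$\mathcal U^\circ$ is dense in $\mathcal U$, every $\mathcal A_f$ contains such
a component, and there are at most $2^h$ components.
\end{proof}

The results stated in the introduction now follow.

\begin{proof}[Proof of Theorem \ref{t_main}]
We may assume that $\varepsilon\le1/2$, as otherwise there are no pairs to
consider. Let $(X,\Delta=\sum\delta_iS_i)$ be terminal, with all
$\delta_i\in[\varepsilon,1-\varepsilon]$. The blow-up of a double curve in
$S_i\cap S_j$ has discrepancy $1-\delta_i-\delta_j$, which must be positive.
Hence $\Delta\in\mathcal U_{\varepsilon/2}$, and we apply Theorem \ref{t_count}
with $\varepsilon/2$ in place of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_top}]
Let $Z=\Supp S$, and let $Z_k$ be the set of points which lie on exactly $k$ of
the $S_i$. A point $x\in Z$ belongs to $Z_k$ if and only if the local homology
group $H_4(Z,Z\setminus\{x\};\mathbb Z)$ has rank $k$. The set $Z_1$ has $p$
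connected components, and $Z_2$ has one for each double curve. So the topology
of $Z$ determines $p$ and the number of double curves, and Theorem \ref{t_main}
applies.
\end{proof}

\end{document}
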